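\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\title{Two-level systems and linear specific heat in the Coulomb glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the Efros model of localized electrons with unscreened Coulomb
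interaction and independent random site energies, in dimensions two and three.
Our assumptions cover Gaussian disorder of any strength and uniform disorder of
sufficiently large width. We prove that at low temperature $T$, uniformly in the
volume, the entropy per site is of exact order $T$ and the thermal energy is of
exact order $T^2$. The specific heat is at least a multiple of $T$ at every low
temperature, and at most a multiple of $T$ on average over $[T,2T]$. In
particular, the logarithmic suppression predicted in three dimensions does not
hold as $T\to0$. The lower bounds come from exchanges of electrons on a unit
square or cube, whose density of states we show to be bounded below down to zero
energy. The main step is to control the response of the surrounding medium to an
added charge. It rests on a localized maximum principle for the potential.
\end{abstract}

\section{Introduction}

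\subsection{Informal overview}

The specific heat of most glasses is roughly proportional to the temperature $T$
when $T$ is small. Anderson, Halperin and Varma \cite{AHV} and Phillips \cite{P}
explained this by postulating \emph{two-level systems}: local rearrangements
whose energy has a positive density at zero. For long-range interactions this
postulate is in doubt. Two cheap rearrangements that attract each other can be
combined into one of negative energy, so stability of the ground state limits
their number.

The basic model for this effect is the Coulomb glass of Efros and Shklovskii
\cite{ES,E76}. In spin variables its energy is
\begin{equation}\label{def:H}
 H_h(s)=\frac12\sum_{x\neq y}\frac{s_xs_y}{|x-y|}-\sum_x h_xs_x,
 \qquad s\in\{\pm1\}^\Lambda,
\end{equation}
where $\Lambda\subset\Z^d$ is a box and the $h_x$ are independent and
identically distributed. The occupation numbers are $(1+s_x)/2$, and each site
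carries a compensating background charge $1/2$.

The low-temperature behaviour of \eqref{def:H} has been discussed as follows.
\begin{itemize}
\item (Single charges). The stability argument of \cite{ES} predicts that the
energy $\omega$ of adding or removing one electron has density at most of order
$\omega^{d-1}$. This is the Coulomb gap. By themselves such excitations would
give a specific heat of order at most $T^d$. Mean-field theories of the gap are
developed in \cite{MI,PD}; see \cite{MW} for a review.
\item (Pairs). Baranovskii, Shklovskii and Efros \cite{BSE} argued that the
thermodynamics is governed by short electron--hole pairs, which interact as
dipoles. In $d=2$ their density of states should be constant. In $d=3$ the
dipole interaction is not summable and should deplete it logarithmically, so
that the specific heat would be $o(T)$. See \cite{E00} for a survey and
\cite{MTTA} for numerical work.
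\end{itemize}
These arguments test stability against selected moves. An upper bound on a
density of states can be obtained in this way. A lower bound requires stability
against \emph{all} moves, including those that involve arbitrarily many distant
electrons. To our knowledge, the order of the low-temperature entropy of
\eqref{def:H} has not been determined rigorously in either dimension.

\smallskip

Our first result, Theorem~\ref{T:heat}, shows that it is linear in $T$ for $d=2$
and $d=3$, with no logarithmic correction. Our second result,
Theorem~\ref{T:tls}, exhibits excitations that produce this behaviour. They
reverse an alternating pattern on a unit square or cube, and so move two
electrons if $d=2$ and four if $d=3$. The field of such a move is summable.
The idea that symmetric, weakly coupled excitations can escape an interaction
gap appears in a different setting in the work of Schechter and Stamp \cite{SS}.

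\smallskip

Summability of this field is not enough for a proof. The square or cube can also
be reversed in part, and a partial reversal may carry a net charge. Its cost is
bounded by a fixed constant, however the site energies are tuned. We must
therefore show that the rest of the system, whose ground state is unknown,
gains less than this constant by responding to the charge. We do so by placing
a small reservoir of frozen charges next to the cube. The free energy of the
surroundings is essentially a concave function of the reservoir charge. A
maximum principle bounds its slope, and so it is almost affine near some value
of that charge. At this value the response is small.

\subsection{Results for the Coulomb glass}

Throughout, $d\in\{2,3\}$, $\Lambda_t:=[-t,t]^d\cap\Z^d$,
$\Lambda:=\Lambda_L$ with $L\in\mathbb N$, and $\beta:=1/T$. Further notation is
collected in Section~\ref{S:notation}. Let $\mu_h$ be the probability measure on
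$\{\pm1\}^\Lambda$ proportional to $e^{-\beta H_h}$. We write $\PP$ and $\E$ for
the joint law of $(h,s)$, where $s$ is sampled from $\mu_h$. The averaged
specific heat, entropy and thermal energy per site are
\begin{equation*}
 \mathcal C_L(T):=\frac{\E\Var_{\mu_h}(H_h)}{T^2|\Lambda|},\qquad
 \mathcal S_L(T):=-\frac{\E\log\mu_h(s)}{|\Lambda|},\qquad
 \mathcal U_L(T):=\frac{\E[H_h(s)-\min H_h]}{|\Lambda|}.
\end{equation*}

\begin{assumption}\label{A}
The $h_x$ are independent with a common density $\rho$ of bounded variation,
$\E|h_x|^{2d}<\infty$, and
\begin{equation*}
 \rho_0:=\operatorname*{ess\,inf}_{[-W_0,W_0]}\rho>0,
\end{equation*}
where $W_0$ is the absolute constant defined in \eqref{def:constants}.
\end{assumption}

This holds for every non-degenerate Gaussian law, and for the uniform law on
$[-W,W]$ with $W\geq W_0$.

\begin{theorem}[Linear law]\label{T:heat}
There are absolute constants $T_0,L_0>0$ with the following property. Under
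Assumption~\ref{A} there is $a=a(\rho,d)>0$ such that, with
$b:=\frac{\pi^2}{6}\|\rho\|_\infty$, for all $L\geq L_0$ and $0<T\leq T_0$:
\begin{itemize}
\item[(a)] (Specific heat).
\begin{equation*}
 \mathcal C_L(T)\geq aT,\qquad \frac1T\int_T^{2T}\mathcal C_L(t)\,dt\leq 4bT.
\end{equation*}
\item[(b)] (Entropy and energy).
\begin{equation*}
 aT\leq\mathcal S_L(T)\leq bT,\qquad
 \tfrac12aT^2\leq\mathcal U_L(T)\leq bT^2.
\end{equation*}
\end{itemize}
\end{theorem}

We prove Theorem~\ref{T:heat} in Section~\ref{S:heat}. Since $L_0$ does not
depend on $T$, the bounds pass to every infinite-volume limit point.

\begin{remark}
We do not prove that $\mathcal S_L(T)/T$ converges as $L\to\infty$ and then
$T\to0$. The upper bound in (a) is an average over temperatures; a pointwise
bound would also have to exclude singularities of the specific heat at isolated
low temperatures. Bounded disorder of small width is not covered.
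\end{remark}

\begin{definition}[Cube exchange]
Let $A:=\{0,1\}^d$ and $\tau_y:=(-1)^{y_1+\dots+y_d}$ for $y\in A$. For $x$ with
$x+A\subset\Lambda$, let $\mathcal A_x$ be the event that $s$ equals
$\tau_{\cdot-x}$ or $-\tau_{\cdot-x}$ on $x+A$. Let $s^x$ be obtained from $s$
by reversing all spins in $x+A$, and set
\begin{equation*}
 \Delta_x:=H_h(s^x)-H_h(s).
\end{equation*}
\end{definition}

\begin{theorem}[Two-level systems]\label{T:tls}
There is an absolute constant $\omega_0>0$ with the following property. Under
Assumption~\ref{A} there is $a'=a'(\rho,d)>0$ such that for all $L\geq L_0$,
$0<T\leq T_0$, $x\in\Lambda_{L/2}$ and all intervals $I\subset[0,\omega_0]$,
\begin{equation}\label{est:tls}
 a'|I|\leq\PP(\mathcal A_x,\ \Delta_x\in I)\leq\|\rho\|_\infty|I|.
\end{equation}
The same bounds hold at $T=0$, when $s$ is the ground state.
\end{theorem}

The proof is in Section~\ref{S:tls}.

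\begin{remark}
Theorem~\ref{T:tls} is compatible with the depletion of dipolar excitations
predicted in \cite{BSE}, because a cube exchange has no dipole moment. It shows
that such a depletion cannot carry over to the specific heat. Our constants $a$
and $a'$ are very small, so dipoles may well dominate at the temperatures
accessible to simulations.
\end{remark}

\subsection{A pointwise bound for the potential}

Set $K(y):=1/|y|$ for $y\neq0$ and $K(0):=0$, and write $Kq:=K*q$ for the
potential of a finitely supported $q:\Z^d\to\R$. In a ground state the potential
$p=Ks$ satisfies $p_y\leq h_y$ wherever $s_y=1$. The next proposition turns such
information into a bound at a given point. Distant sites enter with a discount,
which makes the bound independent of $L$ even for unbounded disorder.

\begin{proposition}[Localized maximum principle]\label{P:max}
There are absolute constants $C_1,c_1>0$ such that for $L\geq4$,
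$x\in\Lambda_{3L/4}$, $s\in\{\pm1\}^\Lambda$ and $p=Ks$,
\begin{equation*}
 p_x\leq C_1+\max_{y\in\Lambda:\,s_y=1}\big(p_y-2c_1|y-x|^{1/2}\big)_+ .
\end{equation*}
\end{proposition}

(For the proof see Section~\ref{S:max}.)

\subsection{Reduction to an exterior system}\label{S:reduction}

We first record three elementary properties of the kernel. They are proved at
the beginning of Section~\ref{S:proofs}.

\begin{lemma}\label{L:kernel}
Let $\eta$ be the uniform probability measure on $\Lambda_r$, $r\in\mathbb N$.
\begin{itemize}
\item[(i)] $K\tau\in\ell^1(\Z^d)$.
\item[(ii)] $K-K\eta\in\ell^1(\Z^d)$, and $\|K\eta\|_\infty\leq C/r$.
\item[(iii)] There is $\gamma>0$ such that
$\frac12\langle\sigma,K\sigma\rangle\geq\frac12\langle\tau,K\tau\rangle+\gamma$
for all $\sigma\in\{\pm1\}^A\setminus\{\pm\tau\}$.
\end{itemize}
\end{lemma}

We now fix the constants
\begin{equation}\label{def:constants}
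 M:=C_1+14,\quad M_1:=2M+11+\tfrac\gamma2,\quad W_0:=M+M_1+1,\quad
 \kappa:=\tfrac{\gamma}{80},\quad\omega_0:=\tfrac\gamma4.
\end{equation}
Let $n\geq128M/\kappa$ be a multiple of $8$. Define the \emph{reservoir} $R$ and
the set $P$ of special sites by
\begin{equation*}
 R:=\{(jn,0,\dots,0):1\leq j\leq n\},\qquad P:=A\cup R.
\end{equation*}
At most one site of $R$ is at distance less than $n/2$ from a given point. Hence
\begin{equation}\label{est:P}
 \|K\one_R\|_\infty\leq3,\qquad\|K\one_P\|_\infty\leq11.
\end{equation}
Next fix $r$ so large that
\begin{equation}\label{def:r}
 2|P|\,\|K\eta\|_\infty\leq1,\qquad
 M|P|\max_{z\in P}\|\eta(\cdot-z)-\eta\|_1\leq\kappa.
\end{equation}
Finally, put $B:=\Lambda_{r+n^2}$, $D(y):=\dist(y,B)$ and $L_0:=4(r+n^2)$. None
of these choices depends on $\rho$.

Given $L\geq L_0$ and $x\in\Lambda_{L/2}$, we translate the box so that $x$
becomes the origin, and still call it $\Lambda$. Proposition~\ref{P:max} then
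applies at every point of $B$.

\begin{definition}[Exterior system]
Let $\Lambda':=\Lambda\setminus P$. For $h\in\R^{\Lambda'}$ and an external
charge $e:B\to\R$, set
\begin{equation*}
 H'_e(s):=\tfrac12\langle s,Ks\rangle-\langle h,s\rangle+\langle e,Ks\rangle,
 \qquad s\in\{\pm1\}^{\Lambda'}.
\end{equation*}
Its free energy and Gibbs measure are
\begin{equation*}
 F(e):=-T\log\sum_se^{-\beta H'_e(s)},\qquad
 \nu^e(s):=e^{-\beta(H'_e(s)-F(e))}.
\end{equation*}
For $\sigma\in\{\pm1\}^P$ we write $e_\sigma:=\eta*\sigma$ and
$\nu_\sigma:=\nu^{e_\sigma}$. We call $h$ \emph{tame} if
$|h_y|\leq1+c_1D(y)^{1/2}$ for all $y\in\Lambda'$.
\end{definition}

Thus $\nu_\sigma$ describes the exterior when the charges on $P$ are smeared
over the scale $r$. By Lemma~\ref{L:kernel}(ii), smearing changes their field
only by a summable function.

\begin{proposition}[Small response]\label{P:response}
There is an absolute constant $T_0\in(0,\omega_0]$ such that the following holds
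for $L\geq L_0$ and $0<T\leq T_0$. For every tame $h$ there are
$\sigma=\sigma(h)\in\{\pm1\}^P$ with $\sigma=\tau$ on $A$, and a set
$\mathcal G=\mathcal G(h)\subset\{\pm1\}^{\Lambda'}$ with
$\nu_\sigma(\mathcal G)\geq\frac12$, both measurable in $h$, such that every
$s\in\mathcal G$ satisfies $\max_P|Ks|\leq M$ and
\begin{equation}\label{est:response}
 T\log\frac{\nu_\sigma(s)}{\nu_{\sigma'}(s)}\leq\frac\gamma2+4Mk(\sigma')
 \qquad\text{for all }\sigma'\in\{\pm1\}^P.
\end{equation}
Here $k(\sigma')$ is the number of sites of $R$ at which $\sigma'\neq\sigma$.
\end{proposition}

(For the proof see Section~\ref{S:response}.) At zero temperature the left-hand
side of \eqref{est:response} is the energy that the exterior gains by relaxing
after $\sigma$ is changed to $\sigma'$. For changes inside the cube it is
smaller than the binding energy $\gamma$.

\subsection{Notation}\label{S:notation}

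Functions on subsets of $\Z^d$ are extended by zero, and
$\langle\cdot,\cdot\rangle$ is the scalar product of $\ell^2(\Z^d)$. We write
$t_+=\max\{t,0\}$, and a maximum over the empty set is $0$. The mean of $G$
under a measure $\nu$ is $\nu[G]$. A constant is called absolute if it depends
at most on $d$. Unless stated otherwise, $C$ and $c$ are positive absolute
constants that may change from line to line.

\section{Proofs of the results for the Coulomb glass}\label{S:proofs}

\begin{proof}[Proof of Lemma~\ref{L:kernel}]
(i) $K\tau$ is a mixed difference of $K$ of order $d$, so
$(K\tau)_y=O(|y|^{-d-1})$.

(ii) Expand $K(y-z)$ in $z\in\Lambda_r$ for large $|y|$. The odd moments of
$\eta$ vanish, so $K-K\eta=O(|y|^{-3})$, which suffices if $d=2$. If $d=3$, the
second moments of $\eta$ form a multiple of the identity and $1/|y|$ is
harmonic, so $K-K\eta=O(|y|^{-5})$. The second claim follows from
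$\sum_{z\in\Lambda_r}K(y-z)\leq Cr^{d-1}$.

(iii) We use $|y|^{-1}=\pi^{-1/2}\int_0^\infty e^{-t|y|^2}t^{-1/2}\,dt$. The
matrix $(e^{-t|y-z|^2})_{y,z\in A}$ is the $d$-th tensor power of
$\left(\begin{smallmatrix}1&e^{-t}\\e^{-t}&1\end{smallmatrix}\right)$. Its
lowest eigenvalue is simple, with eigenvector $\tau$. Its diagonal contributes
the same amount for all $\sigma\in\{\pm1\}^A$. Integration in $t$ gives
$\langle\sigma,K\sigma\rangle>\langle\tau,K\tau\rangle$ for each of the finitely
many $\sigma\neq\pm\tau$.
\end{proof}

All upper bounds come from averaging over one or two site energies, as in
Wegner's estimate \cite{W}.

\begin{lemma}\label{L:wegner}
For measurable $G:\{\pm1\}^\Lambda\times\R\to[0,\infty)$ set
$[G]:=\max_s\int_\R G(s,t)\,dt$. If $x+A$ and $x'+A$ are disjoint subsets of
$\Lambda$, then
\begin{equation*}
 \E\,G(s,\Delta_x)\leq\|\rho\|_\infty[G],\qquad
 \E\big[G(s,\Delta_x)G'(s,\Delta_{x'})\big]\leq\|\rho\|_\infty^2[G][G'].
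\end{equation*}
\end{lemma}

\begin{proof}
We bound $\mu_h(s)$ by the conditional probability of $s$ given the value of
$s_x$. This conditional probability does not depend on $h_x$, and its sum over
all $s$ is $2$. For fixed $s$, the quantity $\Delta_x$ is affine in $h_x$ with
slope $\pm2$. So the integral over $h_x$ is at most $\frac12\|\rho\|_\infty[G]$,
and the first bound follows. For the second, condition on $(s_x,s_{x'})$. The
conditional probabilities now sum to $4$. Since $\Delta_x$ does not depend on
$h_{x'}$ and $\Delta_{x'}$ does not depend on $h_x$, the integral over
$(h_x,h_{x'})$ is at most $\frac14\|\rho\|_\infty^2[G][G']$.
\end{proof}

\subsection{Two-level systems, proof of Theorem~\ref{T:tls}}\label{S:tls}

\begin{proof}[Proof of Theorem~\ref{T:tls}]
The upper bound is contained in Lemma~\ref{L:wegner}. The ground state is almost
surely unique, so for fixed $L$ the law $\PP$ converges in total variation as
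$T\to0$. It remains to prove the lower bound for $T>0$. We use the setting of
Section~\ref{S:reduction}, with $x=0$.

In Steps 1--3 we fix a tame $h\in\R^{\Lambda'}$, the configuration
$\sigma=\sigma(h)$, and some $s\in\mathcal G(h)$. Let $\bar\sigma$ be $\sigma$
with the spins in $A$ reversed. We construct site energies
$\tilde h\in\R^\Lambda$ for which $(\sigma,s)$ has Gibbs weight at least a
constant times $\nu_\sigma(s)$, and for which the cube exchange has energy in
$I$.

\step{1} Choice of the site energies.

Define
\begin{equation*}
 \delta_y:=\sum_{z\in P}|(K-K\eta)(y-z)|+2|(K\tau)_y|.
\end{equation*}
By Lemma~\ref{L:kernel} we have $\delta\in\ell^1(\Z^d)$. By \eqref{est:P} and
\eqref{def:r} we have $\delta_y\leq11+1+16=28$. Moreover,
\begin{equation}\label{est:delta}
 |K\sigma'-Ke_{\sigma'}|\leq\delta\quad\text{for all }\sigma'\in\{\pm1\}^P,
 \qquad|K\bar\sigma-Ke_\sigma|\leq\delta,
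\end{equation}
where the last bound uses $\bar\sigma=\sigma-2\tau$.

Let $U$ be the set of $u\in\R^P$ such that
\begin{equation*}
 u_y\in[M_1,M_1+1]\ \text{ on }R,\qquad
 |u_y|\leq\tfrac{\gamma}{128}\ \text{ on }A\setminus\{0\},\qquad
 2\langle u,\tau\rangle\in I.
\end{equation*}
Its Lebesgue measure is $|U|=c|I|$. Since $I\subset[0,\gamma/4]$, every
$u\in U$ satisfies $\sum_{y\in A}|u_y|\leq\gamma/4$. For $u\in U$ set
\begin{equation}\label{def:htilde}
 \tilde h_y:=
 \begin{cases}
  h_y+\delta_ys_y&y\in\Lambda',\\
  (Ks)_y+\sigma_yu_y&y\in R,\\
  (Ks)_y+(K(\sigma\one_R))_y+u_y&y\in A.
 \end{cases}
\end{equation}
Because $\max_P|Ks|\leq M$, we have $|\tilde h_y|\leq W_0$ on $P$.

\step{2} Moves inside $P$.

Let $E(\sigma'):=H_{\tilde h}(\sigma',s)-H_{\tilde h}(\sigma,s)$. We claim that
\begin{equation}\label{est:inside}
 E(\bar\sigma)=2\langle u,\tau\rangle\in I,\qquad
 E(\sigma')\geq\tfrac\gamma2+4Mk(\sigma')
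 \quad\text{for }\sigma'\notin\{\sigma,\bar\sigma\}.
\end{equation}
Suppose first that $k(\sigma')=0$, and write $\sigma'_A=\sigma'\one_A$. By
\eqref{def:htilde}, the fields of $s$ and of the reservoir cancel on $A$, so
\begin{equation*}
 E(\sigma')=\tfrac12\langle\sigma'_A,K\sigma'_A\rangle
 -\tfrac12\langle\tau,K\tau\rangle-\langle u,\sigma'_A-\tau\rangle.
\end{equation*}
This gives the formula for $E(\bar\sigma)$. If $\sigma'_A\neq\pm\tau$, then
Lemma~\ref{L:kernel}(iii) gives $E(\sigma')\geq\gamma-2\cdot\frac\gamma4$. In
particular $E\geq0$ whenever $k=0$.

Now reverse reservoir spins one at a time. If $\sigma''$ is the current
configuration on $P$, then changing the spin at $y\in R$ from $\sigma_y$ to
$-\sigma_y$ raises the energy by
\begin{equation*}
 2u_y-2\sigma_y(K\sigma'')_y\geq2M_1-22=4M+\gamma.
\end{equation*}
This proves \eqref{est:inside}.

\step{3} All moves.

We claim that
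\begin{equation}\label{est:weight}
 \mu_{\tilde h}(\sigma,s)\geq2^{-|P|}\nu_\sigma(s).
\end{equation}
Given $\sigma'$, let $\hat\sigma:=\sigma$ if $\sigma'=\bar\sigma$, and
$\hat\sigma:=\sigma'$ otherwise. By \eqref{est:delta} the function
$\psi:=K\sigma'-Ke_{\hat\sigma}$ satisfies $|\psi|\leq\delta$. Hence for every
$s'\in\{\pm1\}^{\Lambda'}$,
\begin{align*}
 H_{\tilde h}(\sigma',s')-H_{\tilde h}(\sigma',s)
 &=H'_{e_{\hat\sigma}}(s')-H'_{e_{\hat\sigma}}(s)
   +2\sum_{y:\,s'_y\neq s_y}(\delta_y-\psi_ys_y)\\
 &\geq H'_{e_{\hat\sigma}}(s')-H'_{e_{\hat\sigma}}(s).
\end{align*}
Summing the Boltzmann factors, first over $s'$, we obtain
\begin{equation*}
 \frac1{\mu_{\tilde h}(\sigma,s)}
 =\sum_{\sigma',s'}e^{-\beta(H_{\tilde h}(\sigma',s')-H_{\tilde h}(\sigma,s))}
 \leq\sum_{\sigma'}\frac{e^{-\beta E(\sigma')}}{\nu_{\hat\sigma}(s)}.
\end{equation*}
Each term on the right is at most $1/\nu_\sigma(s)$. For
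$\sigma'\in\{\sigma,\bar\sigma\}$ this holds because $\hat\sigma=\sigma$ and
$E(\sigma')\geq0$. For all other $\sigma'$ it follows from \eqref{est:response}
and \eqref{est:inside}. This proves \eqref{est:weight}.

\step{4} Integration over the disorder.

We have
\begin{equation*}
 \PP(\mathcal A_0,\ \Delta_0\in I)\geq
 \sum_{\sigma:\,\sigma|_A=\tau}\ \sum_{s}\int_{\R^\Lambda}
 \one_{\{\Delta_0\in I\}}\,\mu_{\tilde h}(\sigma,s)
 \prod_{y\in\Lambda}\rho(\tilde h_y)\,d\tilde h.
\end{equation*}
For fixed $(\sigma,s)$, formula \eqref{def:htilde} defines a bijection
$(h,u)\mapsto\tilde h$ of $\R^{\Lambda'}\times\R^P$ onto $\R^\Lambda$ that
preserves Lebesgue measure. We change variables and keep only the part where $h$
is tame, $\sigma(h)=\sigma$, $s\in\mathcal G(h)$ and $u\in U$. On this part
$\Delta_0\in I$ and \eqref{est:weight} holds. Moreover
$\rho(\tilde h_y)\geq\rho_0$ for $y\in P$, almost everywhere, and
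$\rho(\tilde h_y)\geq\min_\pm\rho(h_y\pm\delta_y)$ for $y\in\Lambda'$. These
lower bounds do not depend on $s$. Summing over $\sigma$ and $s$ and using
$\nu_\sigma(\mathcal G)\geq\frac12$, we get
\begin{equation*}
 \PP(\mathcal A_0,\ \Delta_0\in I)\geq
 \frac12\Big(\frac{\rho_0}2\Big)^{|P|}|U|\prod_{y\in\Lambda'}m_y,\qquad
 m_y:=\int_{|t|\leq1+c_1D(y)^{1/2}}\min_\pm\rho(t\pm\delta_y)\,dt.
\end{equation*}
Since $\delta_y+1\leq29\leq W_0$, we have $m_y\in[2\rho_0,1]$. If $V$ is the
total variation of $\rho$, then $\|\rho(\cdot+t)-\rho\|_{L^1}\leq V|t|$, and so
\begin{equation*}
 1-m_y\leq2V\delta_y+\PP\big(|h_0|>1+c_1D(y)^{1/2}\big).
\end{equation*}
The right-hand side is summable over $\Z^d$, because $\delta\in\ell^1$ and
$\E|h_0|^{2d}<\infty$. Therefore $\prod_{y\in\Z^d}m_y>0$, and the lower bound in
\eqref{est:tls} follows.
\end{proof}

\subsection{Specific heat, proof of Theorem~\ref{T:heat}}\label{S:heat}

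\begin{proof}[Proof of Theorem~\ref{T:heat}]
In this proof $C$ and $c$ may depend on $\rho$.

\step{1} Lower bound for the specific heat.

We bound the variance of $H_h$ from below by testing against a sum of local
observables. Fix a smooth odd function $\phi_0$ with compact support such that
$\phi_0\geq0$ on $[0,\infty)$ and $\phi_0=1$ on $[\frac12,1]$. Set
$\phi(t):=e^{-t/2}\phi_0(t)$. Let $X:=\Lambda_{L/2}\cap(2\Z)^d$, so that the
cubes $x+A$, $x\in X$, are disjoint. Define
\begin{equation*}
 Y_x:=\one_{\mathcal A_x}\,\phi(\beta\Delta_x),\qquad Y:=\sum_{x\in X}Y_x.
\end{equation*}
The involution $s\mapsto s^x$ preserves $\mathcal A_x$, changes the sign of
$\Delta_x$, and multiplies $\mu_h(s)$ by $e^{-\beta\Delta_x}$. It therefore
changes the sign of $\mu_h(s)Y_x(s)$. Consequently, for every function $G$,
\begin{equation}\label{eq:odd}
 \mu_h[Y_xG]=\tfrac12\mu_h\big[Y_x\,(G(s)-G(s^x))\big].
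\end{equation}
Taking $G=1$ gives $\mu_h[Y]=0$. Next take $G=H_h$. Since $t\phi(t)\geq0$,
Theorem~\ref{T:tls} with $I=[T/2,T]$ gives
\begin{equation}\label{est:cov}
 -\E[YH_h]=\frac T2\sum_{x\in X}
 \E\big[\one_{\mathcal A_x}\,\beta\Delta_x\,\phi(\beta\Delta_x)\big]
 \geq cT^2|X|.
\end{equation}

We now bound $\E Y^2$. Lemma~\ref{L:wegner} gives $\E Y_x^2\leq CT$. Let
$x\neq x'$ be points of $X$. The map $s\mapsto s^x$ preserves
$\mathcal A_{x'}$. On $\mathcal A_x\cap\mathcal A_{x'}$ it changes $\Delta_{x'}$
by $\pm J(x-x')$, with a sign that depends only on $s$, where
\begin{equation*}
 J(z):=4|\langle\tau_{\cdot-z},K\tau\rangle|.
\end{equation*}
We have $\int|\phi(\beta t)|\,dt=T\|\phi\|_{L^1}$ and
$\int|\phi(\beta(t\pm J))-\phi(\beta t)|\,dt\leq J\|\phi'\|_{L^1}$. So
\eqref{eq:odd} with $G=Y_{x'}$ and Lemma~\ref{L:wegner} yield
\begin{equation*}
 |\E[Y_xY_{x'}]|\leq CT\,J(x-x').
\end{equation*}
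By Lemma~\ref{L:kernel}(i) the function $J$ is summable, and thus
$\E Y^2\leq CT|X|$. Since $\mu_h[Y]=0$, the Cauchy--Schwarz inequality and
\eqref{est:cov} give
\begin{equation*}
 \E\Var_{\mu_h}(H_h)\geq\frac{(\E[YH_h])^2}{\E Y^2}\geq cT^3|X|.
\end{equation*}
As $|X|\geq c|\Lambda|$, we conclude that $\mathcal C_L(T)\geq aT$.

\step{2} Upper bound for the entropy.

The entropy of $\mu_h$ is at most the sum of the entropies of its one-site
marginals. We have $\mu_h(s_x=1)/\mu_h(s_x=-1)=e^{2\beta(h_x+t_x)}$, where $t_x$
does not depend on $h_x$. Integrating first over $h_x$, we find for every $T>0$
\begin{equation*}
 \mathcal S_L(T)\leq\|\rho\|_\infty T
 \int_\R\big(\log(2\cosh u)-u\tanh u\big)\,du=bT.
\end{equation*}

\step{3} Conclusion.

Since the ground state is almost surely unique,
\begin{equation*}
 \mathcal S_L(T)=\int_0^T\mathcal C_L(t)\,\frac{dt}t,\qquad
 \mathcal U_L(T)=\int_0^T\mathcal C_L(t)\,dt\leq T\mathcal S_L(T).
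\end{equation*}
Together with Steps 1 and 2 this gives (b). Finally,
$\int_T^{2T}\mathcal C_L\,dt\leq\mathcal U_L(2T)\leq4bT^2$.
\end{proof}

\section{The localized maximum principle}\label{S:max}

We regard $\Z^d$ as a subset of $\R^3$. Following Onsager \cite{O}, we replace
each point charge by a uniform charge on the sphere of radius $\frac14$ around
it. The potential of such a unit charge is $N(z):=\min\{|z|^{-1},4\}$. By
Newton's theorem, the matrix of mutual energies of these spheres is
$\widehat K:=K+4\one_{\{0\}}$. In particular $\widehat K$ is positive
semi-definite.

\begin{lemma}[Global maximum principle]\label{L:global}
If $q:\Z^d\to[-2,2]$ has finite support, then
\begin{equation*}
 \sup_{\Z^d}Kq\leq C+\max_{y:\,q_y>0}\big((Kq)_y\big)_+.
\end{equation*}
\end{lemma}

\begin{proof}
Let $u:=\sum_yq_yN(\cdot-y)$ on $\R^3$ and $m:=\sup u$. On $\Z^d$ we have
$Kq=u-4q\leq m+8$, so we may assume $m>0$. The function $u$ is continuous and
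tends to zero at infinity. It is subharmonic away from the spheres
$|z-y|=\frac14$ with $q_y>0$. Hence it attains the value $m$ at a point $z^*$ of
one of these spheres; let $y$ be its centre. The function
$v:=u-q_yN(\cdot-y)$ is harmonic in the ball of radius $\frac34$ around $y$. It
satisfies $v\leq m$, $v(z^*)\geq m-8$ and $v(y)=(Kq)_y$. Harnack's inequality
for $m-v$ gives $m-(Kq)_y\leq C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:max}]
We add to $s$ a positive charge of density less than one whose potential is
peaked at $x$. This creates no new positively charged site.

\step{1} Construction of the added charge.

We claim that there is $\chi:\Z^d\to[0,1)$, supported in $\Lambda_{L/4}$, such
that
\begin{equation}\label{est:chi}
 (K\chi)_0-(K\chi)_y\geq2c_1|y|^{1/2}-C\qquad\text{for }|y|\leq4L.
\end{equation}
For $\ell\in\mathbb N$ let $\theta_\ell(y):=\prod_{i=1}^d(1-|y_i|/\ell)_+$ and
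$f_\ell:=\widehat K*\theta_\ell$. With $Q_\ell=\{0,\dots,\ell-1\}^d$ we have
\begin{equation*}
 f_\ell(y)=\ell^{-d}\langle\one_{Q_\ell+y},\widehat K*\one_{Q_\ell}\rangle.
\end{equation*}
By the Cauchy--Schwarz inequality, $f_\ell(y)\leq f_\ell(0)$ for all $y$. The
function $\theta_\ell$ has total mass $\ell^d$ and is supported in
$\{|y|\leq2\ell\}$. Hence $f_\ell(0)\geq\frac12\ell^{d-1}$, while
$f_\ell(y)\leq\frac14\ell^{d-1}$ for $|y|\geq6\ell$. Thus
\begin{equation}\label{est:fl}
 f_\ell(0)-f_\ell(y)\geq\tfrac14\ell\,\one_{\{|y|\geq6\ell\}}.
\end{equation}
Set $\chi:=\frac14\sum_\ell\ell^{-1/2}\theta_\ell$, where the sum is over
$\ell\in\{1,2,4,\dots\}$ with $\ell\leq L/4$. Then $0\leq\chi<1$, because
$\sum_{j\geq0}2^{-j/2}<4$. If $16\leq|y|\leq4L$, the sum contains a value
$\ell\in(|y|/32,|y|/16]$. Using \eqref{est:fl} and
$K\chi=\widehat K*\chi-4\chi$, we obtain
\begin{equation*}
 (K\chi)_0-(K\chi)_y\geq\tfrac1{16}\big(|y|/32\big)^{1/2}-4.
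\end{equation*}
For $|y|<16$ the left-hand side is at least $-4$. This proves \eqref{est:chi}.

\step{2} Conclusion.

Apply Lemma~\ref{L:global} to $q:=s+\chi(\cdot-x)$. It is supported in
$\Lambda$, and $q_y>0$ exactly when $s_y=1$. We get
\begin{equation*}
 p_x+(K\chi)_0\leq C+\max_{y:\,s_y=1}\big(p_y+(K\chi)_{y-x}\big)_+.
\end{equation*}
Subtract $(K\chi)_0\geq0$ and use \eqref{est:chi}, which applies since
$|y-x|\leq4L$.
\end{proof}

\section{The response of the exterior}\label{S:response}

\begin{proof}[Proof of Proposition~\ref{P:response}]
Fix a tame $h$. Call $e:B\to\R$ \emph{admissible} if $\|Ke\|_\infty\leq1$. The
admissible charges form a convex set. By \eqref{def:r} this set contains $t\eta$
for $|t|\leq|P|$, and $e_\sigma$ and $e_\sigma\pm\eta$ for all
$\sigma\in\{\pm1\}^P$.

\step{1} Bound on the potential.

Let $m(s):=\max_B|Ks|$. We claim that, if $T_0$ is small enough, every
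admissible $e$ satisfies
\begin{equation}\label{est:m}
 \nu^e[m]\leq M,\qquad\nu^e(m>M)\leq\tfrac14.
\end{equation}
Write $p=Ks$ and $\zeta_y:=s_y(p_y+(Ke)_y-h_y)$ for $y\in\Lambda'$. Reversing
$s_y$ lowers $H'_e$ by $2\zeta_y$, so $\nu^e(\zeta_y>t)\leq e^{-2\beta t}$ for
$t\geq0$. Therefore
$\xi:=\max_{y\in\Lambda'}(\zeta_y-c_1D(y)^{1/2})_+$ satisfies
\begin{equation*}
 \nu^e[\xi]\leq\frac T2\sum_{y\in\Z^d}e^{-2\beta c_1D(y)^{1/2}}\leq\frac14
\end{equation*}
for $T\leq T_0$, with $T_0$ absolute. Since $h$ is tame and $e$ is admissible,
\begin{equation}\label{est:sp}
 s_yp_y\leq2+\xi+2c_1D(y)^{1/2}\qquad\text{for }y\in\Lambda'.
\end{equation}
Fill the sites of $P$ with negative spins, that is, set
$\hat s:=s-\one_P\in\{\pm1\}^\Lambda$. By \eqref{est:P} we have
$p-11\leq K\hat s\leq p$. Let $z\in B$, so that $D(y)\leq|y-z|$.
Proposition~\ref{P:max} applied to $\hat s$, together with \eqref{est:sp}, gives
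$p_z\leq11+C_1+2+\xi$. The same argument for $-s-\one_P$ bounds $-p_z$. Hence
$m\leq M-1+\xi$, and \eqref{est:m} follows from Markov's inequality.

\step{2} Reduction to the total charge.

The derivative of $F$ at $e$ in a direction $e':B\to\R$ is
$\nu^e[\langle e',Ks\rangle]$. So Step 1 implies
\begin{equation}\label{est:lip}
 |F(e)-F(e')|\leq M\|e-e'\|_1\qquad\text{for admissible }e,e'.
\end{equation}
Let $Q(\sigma):=\sum_{y\in P}\sigma_y$. By \eqref{def:r},
\begin{equation}\label{est:smear}
 M\|e_\sigma-Q(\sigma)\eta\|_1\leq\kappa
 \qquad\text{for all }\sigma\in\{\pm1\}^P.
\end{equation}
Thus, up to an error $\kappa$, the free energy $F(e_\sigma)$ equals
$f(Q(\sigma))$, where $f(t):=F(t\eta)$.

\step{3} Choice of the reservoir charge.

The function $f$ is smooth and concave, and $|f'|\leq M$ on $[-n,n]$. Divide
$[-n,n]$ into $n/8$ intervals of length $16$. On at least one of them $f'$
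decreases by at most $16M/n$. Let $Q$ be the midpoint of the leftmost such
interval, and let $v:=f'(Q)$. Then
\begin{equation}\label{est:affine}
 |f(Q+t)-f(Q)-vt|\leq\frac{128M}n\leq\kappa\qquad\text{for }|t|\leq8.
\end{equation}
The number $Q$ is an even integer in $[-n,n]$. Define $\sigma$ to be $\tau$ on
$A$, $+1$ on the first $(n+Q)/2$ sites of $R$, and $-1$ on the rest of $R$.
Then $Q(\sigma)=Q$, and $\sigma$ is measurable in $h$.

\step{4} Choice of $\mathcal G$.

Let $Z(s):=\langle\eta,Ks\rangle$. By \eqref{est:lip}, \eqref{est:smear} and
\eqref{est:affine} we have $|F(e_\sigma\pm\eta)-F(e_\sigma)\mp v|\leq3\kappa$.
Hence
\begin{equation*}
 \nu_\sigma\big[e^{\mp\beta(Z-v)}\big]
 =e^{-\beta(F(e_\sigma\pm\eta)-F(e_\sigma)\mp v)}\leq e^{3\beta\kappa}.
\end{equation*}
It follows that
$\nu_\sigma(|Z-v|>4\kappa)\leq2e^{-\beta\kappa}\leq\frac14$, after decreasing
$T_0$ if necessary. In view of \eqref{est:m}, the set
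\begin{equation*}
 \mathcal G:=\{s:\ m(s)\leq M,\ |Z(s)-v|\leq4\kappa\}
\end{equation*}
has $\nu_\sigma(\mathcal G)\geq\frac12$. It is measurable in $h$, and
$\max_P|Ks|\leq M$ on $\mathcal G$ because $P\subset B$.

\step{5} Proof of \eqref{est:response}.

Fix $s\in\mathcal G$. The left-hand side of \eqref{est:response} equals
\begin{equation*}
 \Gamma(\sigma'):=\langle e_{\sigma'}-e_\sigma,Ks\rangle
 -F(e_{\sigma'})+F(e_\sigma).
\end{equation*}
Suppose first that $k(\sigma')=0$. Then $t:=Q(\sigma')-Q$ satisfies
$|t|\leq2^d\leq8$. By \eqref{est:smear} and $m(s)\leq M$, the first term differs
from $tZ(s)$ by at most $2\kappa$. By Step 2 and \eqref{est:affine}, the
difference $F(e_{\sigma'})-F(e_\sigma)$ differs from $tv$ by at most $3\kappa$.
Therefore
\begin{equation*}
 \Gamma(\sigma')\leq|t|\,|Z(s)-v|+5\kappa\leq37\kappa\leq\tfrac\gamma2.
\end{equation*}
For general $\sigma'$, let $\sigma''$ agree with $\sigma'$ on $A$ and with
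$\sigma$ on $R$. Then $\|e_{\sigma'}-e_{\sigma''}\|_1\leq2k(\sigma')$. By
\eqref{est:lip} and $m(s)\leq M$ we get
$\Gamma(\sigma')\leq\Gamma(\sigma'')+4Mk(\sigma')$. Since $k(\sigma'')=0$, this
proves \eqref{est:response}.
\end{proof}

\end{document}
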